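\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Invariant Lagrangian Graphs in a Non-Resonant Homology Class:
Uniqueness without Full Support.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{4.5in}
{\small We prove that a Tonelli Hamiltonian on ${\rm T}^*\T^n$ has at most one
smooth invariant Lagrangian graph with a given non-resonant homology class,
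and at most one Lipschitz such graph in each cohomology class. No invariant
measure of full support is required. Some smoothness is needed in the first
statement: for every $n\ge5$ and every Diophantine vector $\rho$ we construct a
$C^2$ Tonelli Hamiltonian with two invariant Lagrangian graphs of class
$C^{n-4}$ and homology class $\rho$. The main tool for uniqueness is that a
continuous non-resonant flow on a torus of any dimension has only constant
Lyapunov functions.}
\end{center}

\section{Introduction}\label{intro}

For an area-preserving twist map, an irrational rotation number belongs to at
most one invariant graph, whether or not the dynamics on that graph is
recurrent. In more degrees of freedom, Fathi, Giuliani and Sorrentino
\cite{FGS} showed that an invariant Lagrangian graph of a Tonelli Hamiltonian is
determined by its homology class, provided that it carries an invariant measure
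of full support. This gives the global uniqueness of KAM tori. Their proof
identifies the graph with a Mather set, so it does not apply when the invariant
measures live on a proper subset of the graph, as happens for dynamics of Denjoy
type. Outside the Mather set the rotation vector imposes no obvious constraint,
and for resonant vectors uniqueness does fail.

Here we ask whether non-resonance alone restores uniqueness on the torus, as it
does for twist maps. The answer depends on the regularity of the graphs. It is
positive in every dimension for smooth graphs, and for Lipschitz graphs with the
same cohomology class. It is negative for Lipschitz graphs in general, from
dimension five on, even for Diophantine vectors. The positive part rests on a
topological property of flows on tori, which we prove by commutative algebra.
The negative part is an explicit construction.

Section \ref{setting} contains the definitions, the statements, and a comparison
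with earlier work. Uniqueness is proved in Section \ref{unique}, and the
counterexample is built in Section \ref{example}. Appendix \ref{app}, which can
be read independently, treats Lyapunov functions of non-resonant flows.

\section{Setting and Main results}\label{setting}

Let $\T^n=\R^n/\Z^n$, $n\ge2$, and identify its first real homology and
cohomology groups with $\R^n$. As in \cite{FGS}, a {\it Tonelli Hamiltonian} is
a $C^2$ function $H$ on ${\rm T}^*\T^n$ that is superlinear in the fibers and
has $\partial_p^2H$ positive definite. A {\it Lagrangian graph} is the graph
$\Lambda$ of a closed Lipschitz $1$-form $\eta$, and its {\it cohomology class}
is $[\eta]$. If $\Lambda$ is invariant under the Hamiltonian flow, then $H$ is
constant on it, with value $\alpha([\eta])$, where $\alpha$ is Mather's
$\alpha$-function \cite[proof of Lemma 3.1]{FGS}. The dynamics on $\Lambda$
projects to the flow of the Lipschitz vector field
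$X(x)=\partial_pH(x,\eta(x))$.

Let $\phi_t$ be a continuous flow on $\T^n$; we use the same letter for its lift
to $\R^n$. The {\it rotation vector} of an invariant probability measure $\mu$
is $\rho(\mu)=\int(\phi_1(x)-x)\,d\mu$. For the flow of $X$ we have
$\int\zeta(X)\,d\mu=[\zeta]\cdot\rho(\mu)$ for every closed Lipschitz $1$-form
$\zeta$. The rotation vectors form a compact convex set $\cR$, written
$\cR(\Lambda)$ for the flow on a graph. Following \cite{FGS}, $\Lambda$ is
{\it Schwartzman uniquely ergodic with homology class $\rho$} if
$\cR(\Lambda)=\{\rho\}$. It is {\it Schwartzman strictly ergodic} if it also
carries an invariant measure of full support.

\begin{Def}
A vector $\rho\in\R^n$ is {\it non-resonant} if $k\cdot\rho\ne0$ for all
$k\in\Z^n\setminus\{0\}$, and {\it Diophantine} if
$|k\cdot\rho|\ge c|k|^{-\tau_0}$ for these $k$ and some $c,\tau_0>0$. A flow, or
an invariant Lagrangian graph, is {\it non-resonant} if all its rotation vectors
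are.
\end{Def}

The main theorem of \cite{FGS}, valid on any closed manifold, says that each
homology class contains at most one Schwartzman {\it strictly} ergodic graph.
For non-resonant classes on the torus we can pass from ``strictly'' to
``uniquely''.

\medskip\noindent
{\bf Main Result.} {\it Let $H$ be a Tonelli Hamiltonian on ${\rm T}^*\T^n$ and
let $\rho$ be non-resonant. Among the Schwartzman uniquely ergodic invariant
Lagrangian graphs with homology class $\rho$, at most one is of class
$C^{n(n-1)}$, and no two have the same cohomology class.}
[Theorem \ref{main}, Section \ref{unique}]

\medskip
Theorem \ref{main} is more general. It applies to all non-resonant graphs. For
Lipschitz graphs it also replaces ``full support'' by ``support with an interior
point'', so that it contains the uniqueness theorem of \cite{FGS} for
non-resonant classes on $\T^n$. Examples that \cite{FGS} does not cover are the
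zero sections of the Hamiltonians $X(x)\cdot p+|p|^2$, where $X$ is the
suspension of one of McSwiggen's diffeomorphisms with wandering domains
\cite{McS}.

Non-resonance cannot be omitted. If $k\cdot\rho=0$ with
$k\in\Z^n\setminus\{0\}$, take
$$H(x,p)=\tfrac12|p|^2+\rho\cdot p+(k\cdot p)\sin(2\pi k\cdot x).$$
The exact analytic graphs $p=0$ and $p=-2k\sin(2\pi k\cdot x)$ lie in $\{H=0\}$
and carry the flows $\dot x=\rho\pm k\sin(2\pi k\cdot x)$. Both have homology
class $\rho$.

One would like to omit the regularity assumption instead, and so obtain the
exact analogue of the statement for twist maps. That statement is false.

\medskip\noindent
{\bf Counterexample.} {\it For every $n\ge5$ and every Diophantine
$\rho\in\R^n$, some Tonelli Hamiltonian on ${\rm T}^*\T^n$ has two distinct
Schwartzman uniquely ergodic invariant Lagrangian graphs of class $C^{n-4}$ with
homology class $\rho$.} [Theorem \ref{counter}, Section \ref{example}]

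\medskip
Thus some regularity threshold, tending to infinity with $n$, is unavoidable.

Two graphs with homology class $\rho$ and different cohomology classes produce a
corner of Mather's $\beta$-function at $\rho$. For twist maps there are no
corners at irrational numbers, by Mather \cite{Ma90} and Bangert \cite{Ba}.
Burago, Ivanov and Kleiner \cite{BIK} proved that in higher dimension the stable
norm is differentiable in one non-radial direction at each non-resonant vector,
and they gave finitely smooth metrics for which it has a corner at such a
vector. What our example adds is that the corner is realized by two invariant
graphs, all of whose measures have the same rotation vector. Rocha and Carneiro
\cite{RC} obtain differentiability of $\beta$ under a different hypothesis, that
the graph is absorbing. The use of Sard-type theorems in this subject, and of
Whitney-type functions \cite{Wh} for counterexamples, is well established; see
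\cite{Ma04,FFR,Mas}. Our topological tool, Theorem \ref{lyap}, extends to all
dimensions the chain transitivity theorem that Potrie \cite{Po} proved on $\T^2$
by planar methods.

We do not settle the Lipschitz case for $n=3,4$, nor the exact threshold between
$C^{n-4}$ and $C^{n(n-1)}$. (The preprint \cite{Mas} states a differentiability
result for time-periodic Lagrangians on $\T^2$ that bears on $n=3$; we do not
use it.) Our counterexample has a Hamiltonian of class $C^2$. We do not know
whether there is one with a $C^\infty$ Hamiltonian and Lipschitz graphs, a
question close to Mather's problem on the quotient Aubry set \cite{Ma04,FFR}.

\section{Lyapunov forms and Lagrangian graphs}\label{unique}

We begin with two facts about a non-resonant flow. First, $\cR$ is convex and
misses every rational hyperplane, so it lies on one open half-line from the
origin. Second, the Krylov--Bogolyubov argument shows that every limit of
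$(\phi_{t_j}(x_j)-x_j)/t_j$, with $t_j\to+\infty$, belongs to $\cR$. Hence, for
$\rho\in\cR$ and $k\in\Z^n$,
\begin{equation}\label{drift}
k\cdot\rho>0\quad\Longrightarrow\quad
k\cdot(\phi_t(x)-x)\to+\infty\ \text{ as }t\to+\infty,\text{ uniformly in }x.
\end{equation}

\begin{Teo}\label{main}
Let $\Lambda={\rm Graph}(\eta)$ be a non-resonant invariant Lagrangian graph of
a Tonelli Hamiltonian on ${\rm T}^*\T^n$.
\begin{itemize}
\item[\rm(i)] Every Lipschitz function $u$ on $\T^n$ with
$H(x,\eta+du)\le\alpha([\eta])$ almost everywhere is constant. In particular,
$\Lambda$ is the Aubry set of the class $[\eta]$ and the only invariant
Lagrangian graph in this class.
\item[\rm(ii)] Let $\Lambda'$ be an invariant Lagrangian graph that meets
$\Lambda$, or that carries an invariant measure with rotation vector in
$\cR(\Lambda)$. Then $\Lambda'=\Lambda$ in each of the following cases:
\begin{itemize}
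\item[\rm(a)] both graphs are of class $C^{n(n-1)}$;
\item[\rm(b)] the support of some invariant measure on $\Lambda$ has non-empty
interior in $\Lambda$;
\item[\rm(c)] $n=2$.
\end{itemize}
\end{itemize}
\end{Teo}

Case (c) is the counterpart of the classical result for twist maps, and is
included because it follows from the same argument. The proof uses two lemmas.
The first is a standard consequence of convexity.

\begin{Lem}\label{convex}
Let $\Lambda,\Lambda'$ be the invariant graphs of closed Lipschitz forms
$\eta,\eta'$. Put $\zeta=\eta'-\eta$ and let $X$ be the vector field of
$\Lambda$. If $\cR(\Lambda)$ meets $\cR(\Lambda')$, then $\Lambda$ meets
$\Lambda'$. If $\Lambda$ meets $\Lambda'$, then $\zeta(X)\le-\kappa|\zeta|^2$
for some $\kappa>0$.
\end{Lem}

\begin{proof}
Let $E,E'$ be the energies of the graphs and $X'$ the vector field of
$\Lambda'$. Uniform convexity on compact sets gives $\kappa>0$ with
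$$E'-E\ge\zeta(X)+\kappa|\zeta|^2,\qquad E-E'\ge-\zeta(X')+\kappa|\zeta|^2 .$$
Suppose that $\mu,\mu'$ are invariant under $X,X'$ and have the same rotation
vector. Integrating the two inequalities against $\mu$ and $\mu'$ respectively
and adding them, we get $\int|\zeta|^2d\mu=0$. So the graphs meet. If they meet,
then $E=E'$, and the first inequality is the assertion.
\end{proof}

\begin{Lem}\label{cycles}
Let $(m_j)_{j\ge0}$ be a sequence in $\Z^n$ with $|m_{j+1}-m_j|\le L$, such that
$m_j/j$ has a non-resonant accumulation point. Let $c\in\R^n$. If all the
numbers $c\cdot m_j$ lie in the union of $N$ intervals of total length $\Sigma$,
then $|c|\le n(LN)^{n-1}\Sigma$.
\end{Lem}

\begin{proof}
Label each $j$ by an interval containing $c\cdot m_j$. This defines a walk on
$N$ vertices, whose $j$-th step carries the vector $m_{j+1}-m_j$. Erasing loops
as they appear, we split any initial part of the walk into simple cycles and a
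path of fewer than $N$ steps.

Let $d\in\Z^n$ be the sum of the vectors along one such cycle. Then
$|d|\le LN$. On a step from $I$ to $I'$, the increment of $c\cdot m_j$ differs
from the difference of the midpoints by at most $(|I|+|I'|)/2$. Summing around
the cycle gives $|c\cdot d|\le\Sigma$.

Each $m_j-m_0$ lies within $LN$ of the span of these vectors $d$. The span is
therefore a rational subspace containing a non-resonant vector, so it is $\R^n$.
Choose a basis $d_1,\dots,d_n$ among the vectors $d$. Its determinant is a
non-zero integer, so the dual basis has norms at most $(LN)^{n-1}$ by Hadamard's
inequality. Expanding $c$ in the dual basis proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Convexity gives $du(X)\le0$ almost everywhere. The maps $\phi_t$ are
bi-Lipschitz, so by Fubini's theorem $u$ is non-increasing along almost every
orbit. By continuity it is non-increasing along all orbits, and Theorem
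\ref{lyap} shows that it is constant. The Aubry set is the intersection of the
graphs of $\eta+du$ over all such $u$ (see \cite[Section 3]{FGS}), so it equals
$\Lambda$. Any invariant Lagrangian graph of class $[\eta]$ is the graph of
$\eta+du$ for such a $u$.

(ii) We use the notation of Lemma \ref{convex}. By (i) it suffices to show that
$c=[\zeta]$ vanishes. The set $Z=\{\zeta=0\}$ is the projection of
$\Lambda\cap\Lambda'$, so it is compact, invariant and non-empty. Let $w$ be a
primitive of $\zeta$ on $\R^n$. Then $w(x+m)=w(x)+c\cdot m$ for $m\in\Z^n$, and
$w$ is constant along the lift of each orbit in $Z$.

Consider first case (b). An invariant measure on $Z$ has $c\cdot\rho(\mu)=0$.
All rotation vectors are proportional, so $\int\zeta(X)\,d\mu=0$ for every
invariant $\mu$. By Lemma \ref{convex}, every invariant measure is then
supported in $Z$. Let $B\subset\R^n$ be a ball that projects into the support of
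one of them; $w$ is constant on $B$. Poincar\'e recurrence gives $x\in B$,
$t_j\to+\infty$ and $m_j\in\Z^n$ with $\phi_{t_j}(x)\in B+m_j$. Thus
$c\cdot m_j=0$. The accumulation points of $m_j/t_j$ are non-resonant, so the
$m_j$ span $\R^n$, and $c=0$.

In cases (a) and (c), we may assume that the last coordinate of the rotation
vectors is positive. By (\ref{drift}), we can choose a point $x$ above $Z$ with
last coordinate $0$, and the first times $t_j\ge0$ at which its orbit has last
coordinate $j$ have bounded increments. Write
$$\phi_{t_j}(x)=m_j+(x_j,0),\qquad m_j\in\Z^n,\quad x_j\in[0,1)^{n-1}.$$
The sequence $m_j$ has bounded increments, and $m_j/j$ accumulates at a positive
multiple of a rotation vector. Each $x_j$ is a critical point of
$g=w(\cdot,0)$, and $c\cdot m_j=w(x)-g(x_j)$. By Lemma \ref{cycles}, it remains
to cover the critical values of $g$ on $[0,1]^{n-1}$ by $N$ intervals of total
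length $\Sigma$, with $N^{n-1}\Sigma$ arbitrarily small.

In case (a) we use Yomdin's quantitative Sard theorem \cite{Yo}: {\it the
critical values that a $C^r$ function on $\R^d$ takes on a given ball can be
covered, for $0<\e<1$, by at most $C\e^{-d/r}$ intervals of length $\e$.} With
$d=n-1$ and $r=n(n-1)+1$ this gives $N^{n-1}\Sigma=N^n\e\le C\e^{1/r}$.

In case (c), $g'$ is Lipschitz. Cut $[0,1]$ into $N$ equal intervals. If one of
them, $I$, contains a critical point, then $g(I)$ has length at most
$N^{-1}\int_I|g''|$. Hence $N\Sigma$ is at most the integral of $|g''|$ over the
$1/N$-neighborhood of $\{g'=0\}$ in $[0,1]$. This tends to $0$, because $g''=0$
almost everywhere on $\{g'=0\}$.
\end{proof}

\section{Two graphs with the same Diophantine homology class}\label{example}

\begin{Teo}\label{counter}
Let $n\ge5$ and let $\rho\in\R^n$ be Diophantine. There is a $C^2$ Tonelli
Hamiltonian on ${\rm T}^*\T^n$ with two invariant Lagrangian graphs
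$\Lambda_\pm$ of class $C^{n-4}$, in different cohomology classes, such that
$\cR(\Lambda_+)=\cR(\Lambda_-)=\{\rho\}$.
\end{Teo}

The graphs will be those of $\pm\e\,dw$, where $dw$ is closed, is not exact, and
vanishes on a family of fractal circles. We obtain these circles by successive
conjugations, as in Anosov and Katok \cite{AK}. We make them rotate
differentiably by using rational approximations, an idea found in Harrison's
work \cite{Ha}. Transversally to the circles the dynamics is gradient-like,
which forces the invariant measures onto them. The transverse frequencies,
which would then be zero, are supplied by a twist over a Denjoy minimal set.

Write $n=m+3$, with $m\ge2$, and use coordinates
$$x=(\theta,z)\in\T\times\T^m,\qquad b=(y,t)\in\T^2 .$$
We call $b$ the base point, and we call a vector {\it vertical} if it has no
$b$-component. After rescaling $H$ and possibly reversing $t$, we may assume
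that $\rho=(\omega,a_1,\dots,a_m,\omega',1)$. The following lemma provides the
map that will be repeated at every scale.

\begin{Lem}\label{coil}
There is $K=K(m)\ge1$ with the following property. For every large integer $N$
there is a smooth isotopy $(\psi_\tau)_{0\le\tau\le1}$ of
$\R\times\R^m\ni(\varphi,u)$, with $\psi_0={\rm id}$, such that:
\begin{itemize}
\item[\rm(i)] $\psi_\tau$ commutes with $\varphi\mapsto\varphi+1$ and is the
identity near $\{|u|_\infty\ge1\}$;
\item[\rm(ii)] for $|u|_\infty\le1/N$, the matrix
$D\psi_1\cdot\diag(N^{-m},1,\dots,1)$ and its inverse have norm at most $K$.
\end{itemize}
\end{Lem}

\begin{proof}
In the plane, join the segments $\{j/2M\}\times[-\frac14,\frac14]$, $j\in\Z$,
alternately at the top and at the bottom, by copies of a fixed smooth U-turn
scaled by $1/M$. For large integers $M$, the resulting curve is invariant under
the unit translation and has length comparable to $M$ per unit period. Its
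normal coordinates are injective, with distortion at most $2$, up to distance
$c_0/M$, where $c_0>0$ is an absolute constant. Take $M=\lfloor c_0N\rfloor$.
Parametrize the curve at constant speed, with
$\gamma(\varphi+1)=\gamma(\varphi)+(1,0)$, and put
$\Pi(\varphi,u)=\gamma(\varphi)+u\,{\bf n}(\varphi)$ for $|u|\le1/N$, where
${\bf n}$ is the positive unit normal. Then $D\Pi\cdot\diag(N^{-1},1)$ and its
inverse are bounded by an absolute constant.

Modulo the unit translation, $\Pi$ is an orientation-preserving embedding of an
annulus in $\T\times(-\frac12,\frac12)$, homotopic to the inclusion. It
therefore extends to the final map of a smooth isotopy $\Pi_\tau$ that starts at
the identity and is compactly supported in $\T\times(-\frac12,\frac12)$. Lift
this isotopy to the plane.

For $1\le i\le m$, let $\Pi^i_\tau$ act on the pair $(\varphi,u_i)$ as
$\Pi_{\tau\vartheta}$ conjugated by the dilation
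$\varphi\mapsto N^{i-1}\varphi$. Here $\vartheta\in[0,1]$ is a smooth function
of the other $u$-coordinates, equal to $1$ on $[-\frac12,\frac12]^{m-1}$ and
compactly supported in $(-1,1)^{m-1}$. Set
$\psi_\tau=\Pi^1_\tau\circ\dots\circ\Pi^m_\tau$. Then (i) holds. If
$|u|_\infty\le1/N$, each $\Pi^i_1$ is applied at a point where $|u_i|\le1/N$ and
$\vartheta=1$. With $D_i=\diag(N^{i-1},1,\dots,1)$, the matrix
$D_i\,D\Pi^i_1\,D_{i+1}^{-1}$ is there $D\Pi\cdot\diag(N^{-1},1)$ in the plane
$(\varphi,u_i)$, and the identity in the other directions. The product of these
$m$ matrices is the matrix in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\tau_0$ be a Diophantine exponent of $\rho$, and put
$$Q=N^{m+1},\qquad\lambda=3KN,\qquad\delta=N^{-\min(1/2,\,1/\tau_0)}.$$
Since $m\ge2$, we can fix $N\ge3$ so large that Lemma \ref{coil} applies and
\begin{equation}\label{N}
\lambda^m<Q,\qquad\lambda^2\le\delta Q,\qquad(6K^2)^3\delta\le\tfrac12 .
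\end{equation}
Below, $C$ and $c$ are positive constants. They may depend on $\rho$, on $N$ and
on the order of a derivative, but not on the index $k$, on a gap, or on the
parameters $A,\e$ of Step 4.

For each $k\ge0$ there are integers $q_k,r_k$ with
\begin{equation}\label{qk}
Q^k\le q_k\le2Q^k,\qquad|q_k\omega-r_k|\le C\delta^k .
\end{equation}
Indeed, Dirichlet's theorem gives $1\le q\le Q^k$ with
${\rm dist}(q\omega,\Z)\le Q^{-k}$, and the Diophantine condition gives
$q\ge cQ^{k/\tau_0}$. A multiple $q_k$ of $q$ in $[Q^k,2Q^k]$ then has
${\rm dist}(q_k\omega,\Z)\le2/q$.

\medskip\noindent{\bf Step 1: the base.}
Put $a_0=0$. The orbits of $a_0,\dots,a_m$ under the rotation by $\omega'$ are
distinct. Replace each point $a_i+j\omega'$ by a gap $I_{i,j}$ of length
$\ell_j$ proportional to $(|j|+100)^{-2}$, the total length being $1$. Denjoy's
construction \cite[\S12.2]{KH} gives a $C^1$ circle diffeomorphism $f$ with
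$f(I_{i,j})=I_{i,j+1}$ and with $f'=1$ outside the middle fifths of the gaps. It
has a lift $F$ with translation number $\omega'$. Its unique invariant measure
$\mu_f$ gives mass $a_i-\lfloor a_i\rfloor$ to the arc from $I_{0,0}$ to
$I_{i,0}$.

Let $\nu_1,\nu_2:\R\to[0,1]$ be smooth functions rising from $0$ to $1$, with
$\nu_1'$ supported in $(0,\frac12)$ and $\nu_2'$ supported in $(\frac12,1)$. Put
$$F_t={\rm id}+\nu_1(t)(F-{\rm id}),\qquad V(y,t)=(F-{\rm id})(F_t^{-1}(y)).$$
The function $V$ is $C^1$ on $\T\times\R$, and $V$ and $DV$ are bounded. For
$0\le t\le1$ set $v=\nu_1'V$. Then $Y_B=\partial_t+v\,\partial_y$ is a $C^1$
vector field on $\T^2$ with return map $f$. Let $\cC$ be the union of its orbits
through the Cantor set of $f$.

Write a moving gap $F_t(I_{i,j})$ as $(y_-(t),y_-(t)+\ell(t))$, and put
$s=(y-y_-)/\ell$. The derivatives of $y_-$ are $O(1)$ and those of $\ell$ are
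$O(\ell^{3/2})$. The function $V$ is constant on each of the regions
$0<s<\frac13$ and $\frac23<s<1$, where $v$ equals $\dot y_-$ and
$\dot y_-+\dot\ell$ respectively. Choose a smooth $\Omega>0$ on $(0,1)$, equal
to $s$ near $0$, equal to $1-s$ near $1$, and constant on $[\frac14,\frac34]$.
Define a continuous function on $\T^2$ by $\Delta=\ell\,\Omega(s)$ in the gaps
and $\Delta=0$ on $\cC$. In a gap, $Y_B\Delta=\dot\ell\,\Omega_1(s)$, where
$\Omega_1$ equals $\Omega-s\Omega'$ for $s\le\frac12$ and $\Omega+(1-s)\Omega'$
for $s\ge\frac12$. This is a smooth function vanishing near $0$ and $1$. Hence,
off $\cC$,
\begin{equation}\label{Delta}
|D^j\Delta|\le C\Delta^{1-j},\qquad|D^j(Y_B\Delta)|\le C\Delta^{3/2-j}.
\end{equation}
Since $\partial_y\Delta=0$ for $\frac14\le s\le\frac34$, we also have, for
$b\notin\cC$,
\begin{equation}\label{Vconst}
\partial_y\Delta(b)\ne0\ \Longrightarrow\ V\text{ is constant on the ball of
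center $b$ and radius }c\Delta(b).
\end{equation}

Next we define the twist. Let $J:\T\to\R^m$ be smooth, with $J_i$ equal to
$\lfloor a_i\rfloor+1$ on the arc from $I_{0,0}$ to $I_{i,0}$ and to
$\lfloor a_i\rfloor$ on the complementary arc, the transitions taking place
inside the middle thirds of these two gaps. Then
$\int J\,d\mu_f=(a_1,\dots,a_m)$. Choose $\Delta_0>0$ so small that
$\Delta>3\Delta_0$ whenever $y$ is in the middle third of some $I_{i,0}$ and
$\frac12\le t\le1$. On $\{\Delta<3\Delta_0\}$, the formula
$$\sigma(b)=\nu_2(t)J(y)\bmod\Z^m\qquad(0\le t\le1)$$
defines a smooth map to $\T^m$, with $\partial_y\sigma=0$ and
$Y_B\sigma=\nu_2'J$.

Finally, fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. For $k\ge0$ put $\chi_k=\chi(N^k\Delta/\Delta_0)$ and
$B_k=\{\Delta\le2\Delta_0N^{-k}\}$. Then $\chi_k$ is smooth, is supported in
$B_k$, and equals $1$ near $B_{k+1}$. By (\ref{Delta}),
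\begin{equation}\label{chi}
|D^j\chi_k|\le CN^{jk},\qquad|D^j(Y_B\chi_k)|\le C\delta^kN^{jk}.
\end{equation}

\medskip\noindent{\bf Step 2: the closed form.}
The function $G(z)=\sum_i\cos2\pi z_i$ has the non-degenerate critical points
$e\in(\frac12\Z/\Z)^m$. For each $e$ and each $k\ge0$ consider the fiber
coordinates
$$S_k(x,b)=(\varphi,u)=\big(q_k\theta-r_kt,\ 5N^k(z-\sigma(b)-e)\big).$$
Let $T_k$ be the union over $e$ of the disjoint tubes
$\{b\in B_k,\ |u|_\infty\le1\}$. The sets $T_k$ decrease. Let $\Psi_k$ be the
smooth diffeomorphism of $\T^n$ that preserves $b$, acts on $T_k$ as
$\psi_{\chi_k(b)}$ in the coordinates $S_k$, and is the identity elsewhere. It
is well defined by Lemma \ref{coil}(i). Put
$$\Phi_{-1}={\rm id},\quad\Phi_k=\Psi_0\circ\dots\circ\Psi_k,\quad
P_k=\Phi_{k-1}(T_k)=\Phi_k(T_k),\quad Z=\bigcap_kP_k .$$
The sets $P_k$ decrease too. Off $\bigcap_kT_k$ the sequence $\Phi_k$ is locally
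eventually constant. Its limit $\Phi$ is a diffeomorphism onto $\T^n\setminus Z$.

On $P_k$ let $R_k=S_k\circ\Phi_{k-1}^{-1}$. We claim that
\begin{equation}\label{R}
|D^jR_k|\le C\lambda^{jk}\quad(j\ge1),\qquad
|(D_xR_k)^{-1}|\le C(6K^2/\lambda)^k .
\end{equation}
Near $P_{k+1}$ we have $R_{k+1}=A_k\circ\psi_1^{-1}\circ R_k$, where
$$A_k(\varphi,u)=\Big(\frac{q_{k+1}}{q_k}\varphi+c_kt,\ Nu\Big),\qquad
c_k=\frac{q_{k+1}}{q_k}r_k-r_{k+1}.$$
By (\ref{qk}), the $c_k$ are bounded and $Q/2\le q_{k+1}/q_k\le2Q$. On $P_{k+1}$
the point $\psi_1^{-1}(R_k)$ has $|u|_\infty\le1/N$. So, by Lemma
\ref{coil}(ii), the $(\varphi,u)$-derivative of $A_k\circ\psi_1^{-1}$ has norm
at most $2KN$, and its inverse has norm at most $2K/N=6K^2/\lambda$. This gives
the second bound.

For the first, regard $A_k\circ\psi_1^{-1}$ as a map of $(\varphi,u,t)$
preserving $t$, and use a norm that gives $t$ a large fixed weight. Its
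derivative then has norm at most $\lambda$, which proves the case $j=1$. Its
higher derivatives are bounded uniformly in $k$. By induction on $j\ge2$, the
chain rule gives
$\|D^j(R_{k+1},t)\|\le\lambda\|D^j(R_k,t)\|+C\lambda^{jk}$, and the claim
follows.

On the universal cover put $w_k=\theta\circ\Phi_k^{-1}-\omega t$ for $k\ge-1$.
The difference $w_k-w_{k-1}$ is periodic and supported in $P_k$. On $P_k$,
$$w_k=q_k^{-1}\,\varphi\circ\psi_{\chi_k}^{-1}\circ R_k+(r_k/q_k-\omega)t,$$
and $w_{k-1}$ is given by the same formula with $0$ in place of $\chi_k$. Thus
(\ref{qk}), (\ref{chi}) and (\ref{R}) give, on $P_k$ and for $j\ge1$,
\begin{equation}\label{wk}
|w_k-w_{k-1}|\le CQ^{-k},\qquad|D^jw_k|+|D^jw_{k-1}|\le CQ^{-k}\lambda^{jk}.
\end{equation}
By (\ref{N}), $w_k$ converges in $C^m$ to a function $w$. So $dw$ is a closed
form of class $C^{m-1}=C^{n-4}$ on $\T^n$, cohomologous to $d\theta-\omega\,dt$,
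and
\begin{equation}\label{dw}
|dw|\le C(\lambda/Q)^k\quad\text{on }P_k .
\end{equation}
Off $Z$ we have $dw=\Phi_*(d\theta-\omega\,dt)\neq0$, so $Z=\{dw=0\}$.

Let $\nabla$ denote the gradient in the variables $(x,y)$. We need two more
properties of $w$. First, $|\nabla w|^2$ is of class $C^2$. Indeed, by
(\ref{wk}), $|\nabla w_k|^2-|\nabla w_{k-1}|^2$ has $C^2$ norm at most
$C(\lambda^2/Q)^{2k}$. Second,
\begin{equation}\label{wy}
\partial_yw(x,b)\ne0\ \Longrightarrow\ b\notin\cC,\quad
\partial_y\Delta(b)\ne0,\quad|\partial_yw(x,b)|\le C\Delta(b).
\end{equation}
To see this, recall that $\partial_y\sigma=0$, so $\partial_yw\ne0$ requires
$\partial_y\chi_k(b)\ne0$ for some $k$. Then $\partial_y\Delta(b)\ne0$ and
$\Delta(b)\ge\Delta_0N^{-k}$, and all the other $\chi_j$ are constant near $b$.
Hence $|\partial_yw|=|\partial_y(w_k-w_{k-1})|\le C(\lambda/Q)^k\le CN^{-k}$.

\medskip\noindent{\bf Step 3: the vector field.}
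Let
$$Y_0=Y_B+\omega\,\partial_\theta+\nu_2'(t)J(y)\cdot\partial_z .$$
Above $B_0$ this field preserves $z-\sigma(b)$. Choose a smooth
$\varkappa\ge0$ on $\R^m$ that is positive exactly where
$N^{-2}<|u|_\infty<1$. Choose also a smooth $\varkappa_{-1}\ge0$ on $\T^m$ that
vanishes exactly on the cubes $|z-e|_\infty\le1/(5N)$. Define smooth vertical
fields by
\begin{align*}
U_{-1}&=\chi_0\,\varkappa_{-1}(z-\sigma)\,\nabla G(z-\sigma)\cdot\partial_z
&&\text{above }B_0,\\
U_k&=\delta^k\chi_k\,\varkappa(u)\,\nabla G(z-\sigma)\cdot\partial_z
&&\text{on }T_k\quad(k\ge0),
\end{align*}
and by $0$ elsewhere; here $u$ is the coordinate from $S_k$. Each $U_k$ vanishes
on $T_{k+2}$. Put $W_{-1}=(\Phi_0)_*U_{-1}$ and, for $k\ge0$,
$$W_k=(\Phi_{k-1})_*\widehat W_k,\qquad
\widehat W_k=(\Psi_k)_*Y_0-Y_0+(\Psi_k\circ\Psi_{k+1})_*U_k .$$

We estimate $\widehat W_k$ in the coordinates $(\varphi,u,b)$ of $T_k$. There
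$Y_0=Y_B+(q_k\omega-r_k)\partial_\varphi$, so, with $\tau=\chi_k(b)$,
$$(\Psi_k)_*Y_0-Y_0=(q_k\omega-r_k)\big((\psi_\tau)_*\partial_\varphi
-\partial_\varphi\big)+(Y_B\chi_k)\,(\partial_\tau\psi_\tau)\circ\psi_\tau^{-1}.$$
Also,
$$U_k=\delta^k\chi_k\,\varkappa(u)\;5N^k\nabla G\big(e+u/(5N^k)\big)\cdot\partial_u ,$$
and the function $5N^k\nabla G(e+u/(5N^k))$ is bounded in every $C^j$ on the
unit cube, because $\nabla G(e)=0$. Finally, $\Psi_k\circ\Psi_{k+1}$ reads
$\psi_{\chi_k}\circ A_k^{-1}\circ\psi_{\chi_{k+1}}\circ A_k$. Hence
$\widehat W_k$ is smooth, vertical and supported in $T_k$, and by (\ref{qk}) and
(\ref{chi}) its components satisfy
$$|\partial^i_{(\varphi,u)}\partial_b^j\widehat W_k|\le C\delta^kN^{jk}.$$

On $P_k$ we have $W_k=(D_xR_k)^{-1}\,\widehat W_k(R_k,b)$. By (\ref{R}), the
$j$-th derivative of the second factor is $O(\delta^k\lambda^{jk})$. By
(\ref{R}) and the formula for the derivative of an inverse matrix, the $j$-th
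derivative of the first factor is $O((6K^2)^{3k}\lambda^{(j-1)k})$ for $j\le2$.
With (\ref{N}) this gives
\begin{equation}\label{W}
{\rm supp}\,W_k\subset P_k,\qquad|D^jW_k|\le C\,2^{-k}\lambda^{(j-1)k}
\quad(k\ge0,\ j=0,1,2).
\end{equation}
Therefore $Y=Y_0+\sum_{k\ge-1}W_k$ is a $C^1$ vector field. Off $Z$ the sum
telescopes to
\begin{equation}\label{Y}
Y=\Phi_*\Big(Y_0+\sum_{k\ge-1}U_k\Big).
\end{equation}
The field in parentheses is annihilated by $d\theta-\omega\,dt$, and $dw=0$ on
$Z$. So $dw(Y)=0$ everywhere.

\medskip\noindent{\bf Step 4: the Hamiltonian.}
Write the momenta as $(p,p_t)$, with $p=(p_x,p_y)$. The natural term $Y\cdot p$
is only $C^1$, so we modify it away from the graphs that we want to be
invariant.

Let $\varrho$ be a smooth probability density supported in the unit disc, and
put
$$\Theta(b,p_y)=p_y\int V(b+p_y\xi)\,\varrho(\xi)\,d\xi .$$
Integration by parts gives
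$$\partial_b\Theta=-\int V(b+p_y\xi)\,\nabla\varrho\,d\xi,\qquad
\partial_{p_y}\Theta=\int V(b+p_y\xi)\,\big(\varrho-{\rm div}(\xi\varrho)\big)\,d\xi .$$
So $\Theta$ is $C^2$, with bounded second derivatives. Moreover,
$\Theta=p_yV(b)$ and $\partial_{p_y}\Theta=V(b)$ if $p_y=0$, and also if $V$ is
constant on the ball of center $b$ and radius $|p_y|$. For $A,\e>0$ define
\begin{align*}
h={}&\nu_1'(t)\,\Theta(b,p_y)+\big((\omega,\nu_2'J)+W_{-1}\big)\cdot p_x
+\sum_{k\ge0}\chi(\lambda^k|p_x|)\,W_k\cdot p_x\\
&+A\big(|p|^2-\e^2|\nabla w|^2\big).
\end{align*}
By (\ref{W}), the $k$-th term of the series has $C^2$ norm $O(2^{-k})$. So $h$
is $C^2$. Fix $A\ge2$ so large that $\partial_p^2h$ is positive definite
everywhere; this choice does not depend on $\e$.

Let $g\ge0$ be a smooth, convex, superlinear function on $\R$ that vanishes on
$[-1,1]$, and put
$$H=\exp(p_t+h)-1+g(p_t).$$
The fiberwise Hessian of $p_t+h$ is non-negative, with kernel spanned by
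$\partial_{p_t}$, and $\partial_{p_t}(p_t+h)=1$. So the fiberwise Hessian of $H$
is positive definite. Also $h\ge|p|^2-{\rm const}$. Thus $H$ grows superlinearly
where $|p_t|\ge|p|^2/2$ because of $g$, and elsewhere because of the
exponential. Hence $H$ is Tonelli.

Let $\Lambda_\pm$ be the graph of $\pm\e\,dw$, with $\e$ small. On $\Lambda_\pm$
we have $|p_t|<1$. By (\ref{dw}) and (\ref{N}), we also have $\lambda^k|p_x|<1$
above $P_k$, for every $k$. By (\ref{Vconst}) and (\ref{wy}), either $p_y=0$ or
$V$ is constant on the ball of center $b$ and radius $|p_y|$. So at the points
of $\Lambda_\pm$ the function $p_t+h$ has the same value and the same fiberwise
derivative as
$$Y\cdot(p,p_t)+A\big(|p|^2-\e^2|\nabla w|^2\big).$$
Since $dw(Y)=0$, it follows that $H=0$ on $\Lambda_\pm$. These $C^1$ Lagrangian
graphs are therefore invariant, and their vector fields are the $C^1$ fields
$$X_\pm=Y\pm2A\e\,\nabla w .$$
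Their cohomology classes $\pm\e[d\theta-\omega\,dt]$ are different.

\medskip\noindent{\bf Step 5: the invariant measures.}
The set $Z$ is the projection of $\Lambda_+\cap\Lambda_-$, so it is invariant
under $X_\pm$. It is contained in $\cL=\{b\in\cC\}$. By (\ref{wy}), on $\cL$ the
field $\nabla w$ is vertical and $X_\pm$ projects to $Y_B$. By uniqueness of
solutions, $\cL$ is invariant too.

Off $\cL$, the base point lies in a moving gap $F_t(I_{i,j})$ with $0\le t<1$.
The function $j+t$ is continuous there and increases at unit speed. By
Poincar\'e recurrence, invariant probability measures give no mass to the
complement of $\cL$.

Near $\cL\setminus Z$ consider the smooth function
$\mathcal G=G(z-\sigma)\circ\Phi^{-1}$. On $T_k\setminus T_{k+1}$, above $\cC$,
we have $1/N<|u|_\infty\le1$. There $|\nabla G(z-\sigma)|$ is comparable to
$N^{-k}$, and $U_{k-1}+U_k$ is $\nabla G(z-\sigma)\cdot\partial_z$ multiplied by
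a factor at least $c\delta^k$. So (\ref{Y}) and (\ref{R}) give, on
$\cL\cap(P_k\setminus P_{k+1})$,
$$Y\mathcal G\ge c\,\delta^kN^{-2k},\qquad
|D_x\mathcal G|\le CN^{-2k}\lambda^k .$$
By (\ref{dw}) and (\ref{N}), on the same set
$$|d\mathcal G(\nabla w)|\le CN^{-2k}(\lambda^2/Q)^k\le C\delta^kN^{-2k}.$$
On $\cL\setminus P_0$ we have $Y\mathcal G\ge c$ and
$|d\mathcal G(\nabla w)|\le C$. Hence, for $\e$ small, $X_\pm\mathcal G>0$ on
$\cL\setminus Z$. By Poincar\'e recurrence again, every invariant probability
measure of $X_\pm$ is carried by $Z$.

It remains to compute the rotation vector of such a measure. On $Z$ the base
point follows $Y_B$, so the last two components are $\omega'$ and $1$. The form
$dw$ vanishes on $Z$ and is cohomologous to $d\theta-\omega\,dt$, so the first
component is $\omega$. Finally, $Z\subset P_0=T_0$, so along each orbit in $Z$
the point $z-\sigma(b)$ stays in one small cube. The mean velocity of $z$ is
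therefore that of $\sigma(b)$, namely $\int J\,d\mu_f=(a_1,\dots,a_m)$. Thus
$\cR(\Lambda_\pm)=\{\rho\}$.
\end{proof}

\appendix
\section{Lyapunov functions of non-resonant flows}\label{app}

This appendix proves the topological statement behind Theorem \ref{main}. No
differentiability is assumed.

\begin{Teo}\label{lyap}
Let $\phi_t$ be a continuous non-resonant flow on $\T^n$. Every continuous
function $w:\T^n\to\R$ that is non-increasing along the orbits is constant.
\end{Teo}

Suppose that $w$ is not constant. Then $U=\{w<\max w\}$ is a non-empty proper
open subset of $\T^n$. A tilde will denote the preimage in $\R^n$, and homology
has complex coefficients unless otherwise stated. The group ring
$$R=\C[\Z^n]=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$$
acts on $H_*(\widetilde U)$ by deck transformations. We first show that this
action is locally finite, and then that this is incompatible with $U\ne\T^n$.

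The annihilator found in the next proof is the one in Farber and Sch\"utz's
description of homology classes movable to infinity \cite{FS}. The use of
valuations follows Bieri and Groves \cite{BG}.

\begin{Lem}\label{finite}
For every $\xi\in H_q(\widetilde U)$, the module $R\xi$ is finite-dimensional
over $\C$.
\end{Lem}

\begin{proof}
Represent $\xi$ by a singular cycle $\gamma$. It lies above $\{w\le a\}$ for
some $a<\max w$. Choose a union $P$ of closed cubes of a fine grid of $\T^n$,
with $\{w\le a\}\subset P\subset U$. It suffices to prove the claim for the
class $\xi_P$ of $\gamma$ in $H_q(\widetilde P)$. The cycles $\phi_t\gamma$,
$t\ge0$, stay in $\widetilde P$ and all represent $\xi_P$.

Let $\mathcal M$ be the quotient of the cellular $q$-chains of $\widetilde P$ by
the boundaries. It contains $H_q(\widetilde P)$, and it is generated over $R$ by
finitely many cells $e_1,\dots,e_s$. The cycle $\phi_t\gamma$ is homologous to a
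cellular cycle in the union of the cubes of $\widetilde P$ that it meets. Fix
$\rho\in\cR$. By (\ref{drift}), for every $k\in\Z^n$ with $k\cdot\rho>0$ and
every $L>0$,
\begin{equation}\label{move}
\xi_P\in{\rm span}_\C\{z^me_i:\ k\cdot m\ge L,\ 1\le i\le s\}\subset\mathcal M .
\end{equation}

Suppose that $R\xi_P\cong R/{\rm Ann}(\xi_P)$ is infinite-dimensional. By the
Nullstellensatz, the zero set of ${\rm Ann}(\xi_P)$ in $(\C^*)^n$ is infinite,
so it contains an irreducible algebraic curve. On the smooth projective model
$\Gamma$ of this curve, $z_1,\dots,z_n$ are non-zero meromorphic functions, not
all constant. The integer vectors
$$k(o)=({\rm ord}_oz_1,\dots,{\rm ord}_oz_n),\qquad o\in\Gamma,$$
are not all zero, and their sum is zero. Since $\rho$ is non-resonant, there is
a point $o$ for which $k=k(o)$ satisfies $k\cdot\rho>0$.

Let $R_+$ be the span of the monomials $z^m$ with $k\cdot m\ge0$, and $I$ the
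ideal of $R_+$ spanned by those with $k\cdot m>0$. The ring $R_+$ is a
polynomial ring in one variable over a Laurent polynomial ring, and this
variable generates $I$. In particular $R_+$ is Noetherian. With
$\mathcal M_+=\sum_iR_+e_i$, formula (\ref{move}) says that
$\xi_P\in\bigcap_LI^L\mathcal M_+$. By Krull's intersection theorem,
$(1-g)\xi_P=0$ for some $g\in I$. Then $g\equiv1$ on $\Gamma$. But every
monomial of $g$ vanishes at $o$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap}]
What remains is a form of the acyclicity lemma of commutative algebra, which we
prove directly. Let $C_*$ be the singular chain complex of $\widetilde U$; it
consists of free $R$-modules. Put $S_j=\C[z_j^{\pm1}]$ and $F_j=\C(z_j)$. By
Lemma \ref{finite}, each homology class of $C_*$ is killed by a non-zero element
of $S_j$. So the localization $C_*\otimes_{S_j}F_j$ is acyclic. It is a complex
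of free modules over $R_j=R\otimes_{S_j}F_j$, vanishing in negative degrees, and
so it is contractible. Hence $C_*\otimes_RE$ is acyclic for every $R_j$-module
$E$.

For $0\le j\le n$ consider the $R$-module
$$E_j=(F_1/S_1)\otimes_\C\dots\otimes_\C(F_j/S_j)\otimes_\C S_{j+1}
\otimes_\C\dots\otimes_\C S_n,$$
so that $E_0=R$. For $j\ge1$ there is an exact sequence
$$0\to E_{j-1}\to E_{j-1}\otimes_{S_j}F_j\to E_j\to0,$$
whose middle term is an $R_j$-module. The long exact homology sequences give
$$H_n(C_*\otimes_RE_n)\cong H_{n-1}(C_*\otimes_RE_{n-1})\cong\dots\cong
H_0(\widetilde U)\ne0 .$$
The group on the left is the $n$-th homology of $U$ with coefficients in a local
system. But $U$ is an $n$-manifold with no compact component, so this group is
zero. This contradiction proves the theorem.
\end{proof}

For $d=2$, the chain transitivity in the following statement is due to Potrie
\cite{Po}.

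\begin{Cor}
Let $f$ be a homeomorphism of $\T^d$ isotopic to the identity. Suppose that a
lift $F$ satisfies $(F^j(x)-x)/j\to\omega$ for all $x$, where $(\omega,1)$ is
non-resonant. Then every continuous function $g$ with $g\circ f\le g$ is
constant, and $f$ is chain transitive.
\end{Cor}

\begin{proof}
An isotopy identifies the suspension of $f$ with a non-resonant flow on
$\T^{d+1}$. On the mapping torus, the function $(1-t)g(x)+t\,g(f(x))$,
$0\le t\le1$, is continuous and non-increasing along the orbits. So it is
constant, and so is $g$. In particular Conley's complete Lyapunov function
\cite{Co} is constant, which means that $\T^d$ is a single chain recurrence
class.
\end{proof}

\end{document}
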